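\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Slopes of a Holonomic System \\ along a Submanifold of Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\ord}{\operatorname{ord}}
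\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RHom}{R{\mathcal H}om}
\newcommand{\tX}{\widetilde X}
\newcommand{\tM}{\widetilde M}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$, $\cD_X$ its sheaf of
differential operators and $Y\subset X$ a submanifold of codimension
$d\geq1$. Our questions are local, so we take $X=Y\times\Delta$, where $Y$
is a polydisc with coordinates $y$ and $\Delta\subset\CC^d$ is a ball around
the origin with coordinates $t=(t_1,\ldots,t_d)$.

For a real number $s\geq 1$ we denote by $\cO_{X|Y}(s)$ the sheaf of {\it
Gevrey series of order $s$} along $Y$. Its sections are the series
$f=\sum_j f_j(y,t)$, with $f_j$ homogeneous of degree $j$ in $t$, such that
$$ \cB f=\sum_j f_j/(j!)^{s-1} $$
converges. The {\it irregularity complex of order $s$} of a holonomic
$\cD_X$-module $M$ is
$$ \Irr^s_Y(M)=\RHom_{\cD_X}\bigl(M,\cO_{X|Y}(s)/\cO_{X|Y}(1)\bigr). $$
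Laurent \cite{La} attached to $M$ and $Y$ certain rational numbers $s>1$,
the {\it algebraic slopes}, which are read from the symbols of the
equations of $M$.

Suppose that $d=1$. Then Mebkhout's positivity theorem \cite{Me} says that
the complexes $\Irr^s_Y(M)[n-1]$ form an increasing family of perverse
sheaves. The values of $s$ where it jumps are the {\it analytic slopes}, and
the comparison theorem of Laurent and Mebkhout \cite{LM1} says that they are
the algebraic slopes.

For $d\geq2$ the complexes are not perverse in general, and
Fern\'andez-Fern\'andez \cite{FF} points out that for this reason analytic
slopes had not even been defined. For $A$-hypergeometric systems along
coordinate subspaces she uses the Gevrey orders of formal solutions instead,
and proves that they are the algebraic slopes found by Schulze and Walther
\cite{SW}; see \cite{Tan} and \cite{Hs} for recent work on hypergeometric
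and binomial systems. For arbitrary modules, Laurent \cite{La2} gives index
theorems for Gevrey solutions and Gevrey microfunction solutions. As far as
we know, there has been no positivity theorem for Gevrey series when
$d\geq2$, and no general way to recover all the algebraic slopes from them.

In this article we extend the positivity theorem and the comparison of slopes
to every codimension. The statements for $d=1$ do not carry over as they are:
a module can have an algebraic slope although all the $\Irr^s_Y(M)$ vanish
(Example \ref{ex:main}). They do carry over after a twist of rank one. Fix
$\alpha_0,\ldots,\alpha_d\in\CC\setminus\ZZ$ with sum $0$, take general
linear forms $\ell_0,\ldots,\ell_d$ in $t$, and put
\begin{equation}\label{eq:twist}
 M^\alpha=M\otimes_{\cO_X}\cO_X[(\ell_0\cdots\ell_d)^{-1}]\,
 \ell_0^{\alpha_0}\cdots\ell_d^{\alpha_d}.
\end{equation}
We prove that {\it the complexes $\Irr^s_Y(M^\alpha)[n-1]$ form an increasing
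family of perverse sheaves on $Y$, which jumps at each point exactly at the
algebraic slopes of $M$} (Theorem \ref{thm:main}). For $d=1$ the twist does
not change the irregularity. We also prove a version without twist: the
algebraic slopes are the jumps for the restrictions of $M$ to the $d$ members
of a general flag of submanifolds containing $Y$, and no member can be omitted
(Theorem \ref{thm:flag}, Example \ref{ex:main}).

The proof has three steps.
(1) We show that both the algebraic slopes and the complexes $\Irr_Y^s(M)$
can be computed on the blow-up of $Y$, where \cite{Me} and \cite{LM1} apply.
(2) We show that a Cauchy--Kowalevski theorem for Gevrey series holds along a
general hyperplane of the exceptional divisor.
(3) We deduce that, after the twist, the direct image from that divisor to
$Y$ is exact and loses no part of the support.

\section{Algebraic and analytic slopes}\label{sec:slopes}

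We use freely that inverse images, localizations and twists such as
(\ref{eq:twist}) preserve holonomicity, and that a holonomic module is locally
generated by one section; see \cite{Bj}. Perverse sheaves are normalized so
that $\CC_Y[\dim Y]$ is perverse, and supports are closed. Objects are called
{\it general} if they are chosen one after another, each outside a set of
measure zero which may depend on the data and on the earlier choices.

Let $s>1$ be rational. Give $y,t,\partial_y,\partial_t$ the weights
$0,1-s,1,s$. This defines a filtration of $\cD_X|_Y$. Its graded ring
$\cO_Y[t,\eta,\tau]$ consists of functions on the cotangent bundle
$T^*(T_YX)$ of the normal bundle of $Y$. If $M=\cD_X/I$, we denote by
$\Ch^s_Y(M)$ the zero set of the ideal of symbols of $I$.

\begin{theorem}[Laurent \cite{La}]\label{thm:laurent}
The ideal of symbols is coherent, and $\Ch^s_Y(M)$ does not depend on the
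presentation of $M$ or on the coordinates. For holonomic $M$ it is Lagrangian.
\end{theorem}

The variety $\Ch^s_Y(M)$ is homogeneous for the weights. We call it {\it
conic} if it is also stable under $(\eta,\tau)\mapsto(c\eta,c\tau)$,
$c\in\CC^*$.

\begin{definition}[\cite{La}]
The number $s$ is an {\it algebraic slope} of $M$ along $Y$ at $p$ if there
is no neighbourhood of $p$ in $Y$ over which $\Ch^s_Y(M)$ is conic. We denote
by $S^s_Y(M)$ the closed set of these points $p$. For irrational $s$ we put
$S^s_Y(M)=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:zero}
Over any open subset of $Y$, the variety $\Ch^s_Y(M)$ is conic if and only if
its intersection with $\{t\neq0\}$ is conic.
\end{lemma}

\begin{proof}
It suffices to see that a component contained in $\{t=0\}$ is conic. Being
Lagrangian, it is stable under the Hamiltonian flows of the $t_i$, which are
the translations in $\tau$. It is also homogeneous for the weights, and so it
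is conic.
\end{proof}

For real $s>1$ put $\cO_{X|Y}(<s)=\bigcup_{s'<s}\cO_{X|Y}(s')$ and
$$ \Gr^s_Y(M)=\RHom_{\cD_X}\bigl(M,\cO_{X|Y}(s)/\cO_{X|Y}(<s)\bigr). $$
We will apply the results on hypersurfaces in the following form.

\begin{theorem}[Mebkhout \cite{Me}, Laurent--Mebkhout \cite{LM1}]\label{thm:LM}
Let $E$ be a smooth hypersurface in a manifold of dimension $n$ and let $N$ be
holonomic. The complexes $\Irr^s_E(N)[n-1]$ form an increasing family of
perverse subsheaves of one perverse sheaf on $E$. The graded pieces are the
$\Gr^s_E(N)[n-1]$, and $\supp\Gr^s_E(N)=S^s_E(N)$.
\end{theorem}

\section{Reducing the codimension by blowing up}\label{sec:blowup}

Let $\pi:\tX\to X$ be the blow-up of $Y$, with exceptional divisor
$E=Y\times\PP^{d-1}$. We also write $\pi$ for the projection $E\to Y$. Put
$$ \tM=\cO_{\tX}(*E)\otimes_{\pi^{-1}\cO_X}\pi^{-1}M
      =\cD_{\tX}(*E)\otimes_{\pi^{-1}\cD_X}\pi^{-1}M. $$
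This is a holonomic $\cD_{\tX}$-module. The functor $M\mapsto\tM$ is exact,
because the higher inverse images of a coherent $\cO_X$-module are coherent
and supported on $E$. A standard chart of $\tX$ has coordinates $(y,w,z)$ with
$t_1=z$ and $t_i=zw_i$ for $i\geq2$. There $E=\{z=0\}$ and
\begin{equation}\label{eq:chart}
 \partial_{t_i}=z^{-1}\partial_{w_i}\quad(i\geq2),\qquad
 \partial_{t_1}=\partial_z-z^{-1}\sum_{i\geq2}w_i\partial_{w_i}.
\end{equation}

\begin{proposition}\label{prop:algebraic}
We have $S^s_Y(M)=\pi\bigl(S^s_E(\tM)\bigr)$.
\end{proposition}

\begin{proof}
Let $s$ be rational. Take $e\in E$ in the chart above, and write
$M_{\pi(e)}=\cD_{X,\pi(e)}/I$ and $R=\cD_{\tX,e}[z^{-1}]$. By
(\ref{eq:chart}), the inclusion $\cD_{X,\pi(e)}\subset R$ respects the
weighted orders. Let $B\to\widetilde B$ be the map of graded rings. It is the
cotangent lift of the identification
$T_YX\setminus Y=T_E\tX\setminus E$. It is flat, since it is obtained by
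inverting $t_1$ and then passing from $\cO_{Y,\pi(e)}[w]$ to $\cO_{E,e}$.

We claim that the ideal of symbols $\sigma(RI)$ is $\widetilde B\sigma(I)$.
Write a non-zero $Q\in RI$ as $\sum A_kP_k$, with $A_k\in R$ and $P_k\in I$,
so that $\mu=\max(\ord A_k+\ord P_k)$ is minimal. This is possible because
the orders lie in a discrete group. Suppose that $\mu>\ord Q$, and let $k$ run
over the indices where the maximum is attained. Then
$\sum\sigma(A_k)\sigma(P_k)=0$. By flatness there are homogeneous
$c_l\in\widetilde B$ and $b_{lk}\in B$ with $\sigma(A_k)=\sum_lc_lb_{lk}$ and
$\sum_kb_{lk}\sigma(P_k)=0$. Lift them to operators $C_l$ and $B_{lk}$. The
identity
$$ \sum_kA_kP_k=\sum_k\Bigl(A_k-\sum_lC_lB_{lk}\Bigr)P_k
   +\sum_lC_l\Bigl(\sum_kB_{lk}P_k\Bigr) $$
gives an expression of $Q$ with smaller $\mu$. Hence $\mu=\ord Q$, which
proves the claim.

The module $\tM_e=R/RI$ is finitely generated over $\cD_{\tX,e}$, so it is
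generated by the class of $z^{-k}$ for large $k$. The annihilator of this
class is $\cD_{\tX,e}\cap RIz^k$, and its symbols generate $\sigma(RI)$ in
$\widetilde B$. Therefore
$$ \Ch^s_E(\tM)\cap\{z\neq0\}=\Ch^s_Y(M)\cap\{t\neq0\}. $$
By Lemma \ref{lem:zero}, applied on both sides, an open set $U\subset Y$
misses $S^s_Y(M)$ if and only if $\pi^{-1}(U)$ misses $S^s_E(\tM)$. Since
$\pi$ is a closed map, the assertion follows.
\end{proof}

The next statement is a Gevrey form of Mebkhout's compatibility of the
irregularity with proper direct images.

\begin{proposition}\label{prop:direct}
There are isomorphisms, compatible with the change of $s$,
$$ \Irr^s_Y(M)\simeq R\pi_*\Irr^s_E(\tM),\qquad
   \Gr^s_Y(M)\simeq R\pi_*\Gr^s_E(\tM). $$
They also hold for bounded complexes with holonomic cohomology.
\end{proposition}

\begin{proof}
The space $\tX$ is a neighbourhood of the zero section of a line bundle on
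$E$, and $\pi$ preserves the degree of homogeneous functions. So $\cB$ defines
isomorphisms of sheaves of vector spaces
$\cO_{\tX|E}(s)\simeq\cO_{\tX}|_E$ and $\cO_{X|Y}(s)\simeq\cO_X|_Y$ which
commute with pull-back. From $R\pi_*\cO_{\tX}=\cO_X$ and proper base change we
get $R\pi_*\cO_{\tX|E}(s)=\cO_{X|Y}(s)$. As $\pi$ is proper, the same holds
for $<s$.

Let $\cG_E$ be either of the quotients of $\cO_{\tX|E}(s)$ which define
$\Irr^s$ and $\Gr^s$, and let $\cG_Y$ be the corresponding sheaf on $Y$.
Multiplication by $z$ is bijective on $\cG_E$, so $\cG_E$ is a
$\cD_{\tX}(*E)$-module. We have shown that the $\cD_X$-linear map
$\cG_Y\to R\pi_*\cG_E$ is an isomorphism. Adjunction and extension of scalars
give
$$ \RHom_{\cD_X}(M,\cG_Y)\simeq R\pi_*\RHom_{\cD_{\tX}(*E)}(\tM,\cG_E)
   \simeq R\pi_*\RHom_{\cD_{\tX}}(\tM,\cG_E). \qedhere $$
\end{proof}

From now on we write $\cP^s=\Gr^s_E(\tM)$. Theorem \ref{thm:LM} and
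Proposition \ref{prop:algebraic} give
\begin{equation}\label{eq:support}
 \pi(\supp\cP^s)=S^s_Y(M).
\end{equation}
In particular $\supp\Gr^s_Y(M)\subset S^s_Y(M)$. Equality can fail, because a
non-zero perverse sheaf on $\PP^{d-1}$ may have no cohomology.

\section{Restriction to a general hyperplane}\label{sec:restriction}

In this section we work in a chart with coordinates
$(x,z)=(x_1,\ldots,x_{n-1},z)$ and $E=\{z=0\}$. Let $N$ be a holonomic module
on which $z$ acts bijectively. Put $\partial_i=\partial_{x_i}$ and
$\theta=z\partial_z$. For $e\in E$ let $A$ be the ring of germs at $e$ of
operators generated by the holomorphic functions, the $\partial_i$ and
$\theta$. The symbols of $\partial_i$ and $\theta$ are written $\xi_i$ and
$\vartheta$.

\begin{definition}\label{def:log}
The hypersurface $Z=\{x_1=0\}$ is {\it logarithmically non-characteristic} for
$N$ at $e\in Z\cap E$ if $N_e$ is generated over $A[z^{-1}]$ by an element
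which is annihilated by an operator
\begin{equation}\label{eq:P}
 P=\partial_1^m-\sum_{k<m,\ k+|\gamma|\leq m}
   a_{k\gamma}(x,z)\,\partial_1^kD^\gamma,
 \qquad D=(\partial_2,\ldots,\partial_{n-1},\theta).
\end{equation}
\end{definition}

Laurent and Mebkhout \cite{LM2} proved a Cauchy--Kowalevski theorem for Gevrey
series under a non-micro-characteristic condition, and Proposition
\ref{prop:CK}(a) below is a variant of it. We need to know that our condition
holds in general position, and we need a twisted version of the theorem.

\begin{proposition}\label{prop:generic}
There is a countable family of submanifolds of $E$ with the following
property. If the covector $(e,\xi^0)\in T^*E$ is conormal to none of them,
then a generator of $N_e$ is annihilated by an operator of $A$ whose principal
symbol does not vanish at the point
$c=(x,z,\xi,\vartheta)=(e,0,\xi^0,0)$.
\end{proposition}

In particular, if $Z\cap E$ is transverse to these submanifolds, then $Z$ is
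logarithmically non-characteristic.

To prove the proposition we move a weight. Expand $P\in A$ as
$\sum_{j\geq0}z^jP_j(x,\partial,\theta)$. For real $\lambda\geq0$ put
$$ \ord_\lambda P=\max_j\,(\ord P_j-\lambda j),\qquad
   \sigma_\lambda(P)=\sum z^j\sigma(P_j), $$
where the sum is over the $j$ which attain the maximum. The graded ring
$B_\lambda$ is $\cO_{E,e}[z,\xi,\vartheta]$ for $\lambda>0$. For $\lambda=0$
it is the ring of polynomials in $(\xi,\vartheta)$ with coefficients
convergent in $(x,z)$, and $\sigma_0$ is the principal symbol. Given a left
ideal $I\subset A$ and the point $c$, put
$$ \Omega=\{\lambda\geq0\mid \sigma_\lambda(P)(c)\neq0
   \mbox{ for some }P\in I\}. $$
If $\sigma_\lambda(P)(c)\neq0$, then $\sigma_{\lambda'}(P)=\sigma(P_0)$ for all
$\lambda'>\lambda$. So $\Omega$ is empty or a half-line. The proof of the next
lemma adapts the standard basis argument of Assi, Castro-Jim\'enez and Granger
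\cite{ACG}.

\begin{lemma}\label{lem:closed}
The set $\Omega$ is closed.
\end{lemma}

\begin{proof}
Suppose that $(\lambda,\infty)\subset\Omega$. Let $J\subset B_\lambda$ be the
ideal of $\lambda$-symbols of $I$ and let $v$ be the $z$-adic valuation. The
ideal $\bigoplus_j(J\cap z^jB_\lambda)T^j$ of the noetherian ring
$B_\lambda[zT]$ is finitely generated. Hence there are
$G_1,\ldots,G_r\in I$, with $\lambda$-symbols $g_k$, such that each homogeneous
$g\in J$ can be written
\begin{equation}\label{eq:standard}
 g=\sum a_kg_k,\qquad v(a_k)+v(g_k)\geq v(g),
\end{equation}
with all the terms homogeneous of the degree of $g$. Choose $\varepsilon>0$ so
small that
$\ord_{\lambda+\varepsilon}G_k=\ord_\lambda G_k-\varepsilon v(g_k)$ for all
$k$.

Since $\lambda+\varepsilon/2\in\Omega$, there is $Q\in I$ with
$\sigma_{\lambda+\varepsilon}(Q)=\sigma(Q_0)$ and $\sigma(Q_0)(c)\neq0$. Put
$m=\ord Q_0$. If $\ord_\lambda Q=m$, then $\lambda\in\Omega$. Otherwise
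$g=\sigma_\lambda(Q)$ is divisible by $z$, and therefore
$\ord_\lambda Q-\varepsilon v(g)<m$. Write $g$ as in (\ref{eq:standard}). Let
$A_k$ be obtained from $a_k$ by substituting $(\partial,\theta)$ for
$(\xi,\vartheta)$, with the coefficients on the left, and put
$Q'=\sum A_kG_k$. Then $\sigma_\lambda(Q')=g$ and
$\ord_{\lambda+\varepsilon}Q'<m$. Replacing $Q$ by $Q-Q'$ thus lowers
$\ord_\lambda Q$ and does not change $\sigma_{\lambda+\varepsilon}(Q)$.

It remains to see that this process stops. Call $\lambda$-weight of a monomial
its $\lambda$-order. There is a finitely generated monoid
$\Gamma\subset[0,\infty)$ containing $1$ such that, for $P$ equal to the
initial $Q$ or to one of the $G_k$, the $\lambda$-weights of the monomials of
$P$ lie in $\ord_\lambda P-\Gamma$. All the monomials of an $A_k$ have the same
weight. So all the weights met in the process lie in $\mu-\Gamma$, where $\mu$
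is the initial value of $\ord_\lambda Q$. Only finitely many of these numbers
exceed $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Using a countable cover, we may assume that $N=\cD u$. We define closed conic
isotropic analytic sets $\Sigma_s\subset T^*E$, for rational $s>1$ and for
$s=\infty$. Each such set lies in the union of the conormal bundles of
countably many submanifolds \cite[\S8.3]{KS}, and these will form our family.

The sheaf with stalks $Au/zAu$ is a graded piece of a good $V$-filtration of
$N$. It is therefore a holonomic $\cD_E$-module \cite{MS}. Let $\Sigma_\infty$
be its characteristic variety.

For rational $s>1$, use the coordinates $(x,z,\xi,\vartheta)$ on
$\Ch^s_E(N)\cap\{z\neq0\}$, where $\vartheta=z\zeta$ and $\zeta$ is the symbol
of $\partial_z$. The equations are Laurent polynomials in $z$, so the closure
$C$ of this set in $E\times\PP^1_z\times\CC^n$ is analytic. Let
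$C_s\subset E\times\CC^n$ be its image under the proper map which forgets $z$.
It is analytic, and it is conic since $\xi$ and $\vartheta$ have weight $1$.
Put $\Sigma_s=C_s\cap\{\vartheta=0\}$.

Let us show that $\Sigma_s$ is isotropic. The Euler field of the weights is
tangent to the Lagrangian variety $\Ch^s_E(N)$. Contracting it with the
symplectic form, we find that
\begin{equation}\label{eq:form}
 \xi\,dx+\vartheta\,\frac{dz}{z}+(s-1)\,d\vartheta=0
\end{equation}
on the regular part of this variety. Let $W$ be a component of $\Sigma_s$. Take
a resolution of $C$ in which the inverse image of $W$ is a union of divisors
and connected components. One of them, $W'$, maps onto $W$. If $W'$ is a
connected component, then $\vartheta=0$ on it. If $W'$ is a divisor, with
equation $h$ at a general point, then $h$ divides $\vartheta$ and
$dz/z=a\,dh/h+(\mbox{holomorphic})$ for an integer $a$. In both cases the last
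two terms of (\ref{eq:form}) restrict to zero on $W'$. Hence $\xi\,dx$ vanishes
on $W'$, and so on the regular part of $W$.

Now suppose that $(e,\xi^0)$ lies in no $\Sigma_s$. Let $I\subset A$ be the
annihilator of $u$. We must show that $0\in\Omega$. Since
$(e,\xi^0)\notin\Sigma_\infty$, there is $P_0\in\cD_{E,e}$ with
$\sigma(P_0)(c)\neq0$ and $P_0u\in zAu$. So $\Omega$ contains all large
numbers. By Lemma \ref{lem:closed} it has a least element $\lambda$. Assume
that $\lambda>0$, and let $J$ be the ideal of $\lambda$-symbols of $I$. Take a
homogeneous $p\in J$ with $p(c)\neq0$ and write $p=p_0+zp'$, with $p_0$ free
of $z$.

We claim that $J$ contains a homogeneous element, free of $z$, which does not
vanish at $c$. If $\lambda$ is irrational, then $p=p_0$ is one. Otherwise put
$s=1+\lambda$, so that $\ord_\lambda$ is the restriction to $A$ of the weighted
order of Section \ref{sec:slopes}. Since $(e,\xi^0,0)\notin C_s$, there is a
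homogeneous $g\in\cO_{E,e}[\xi,\vartheta]$ which vanishes on $C_s$ over a
neighbourhood of $e$ and has $g(c)\neq0$. Then $zg$ vanishes on $\Ch^s_E(N)$
over that neighbourhood. By the Nullstellensatz (homogenize in the polynomial
variables and apply R\"uckert's theorem at the vertex), a power of $zg$ is the
symbol of an operator annihilating $u$. A power of $z$ times this operator lies
in $A$. Thus $(zg)^r\in J$ for some $r$, and
$(p_0g)^r=(p-zp')^rg^r\in J$ is the element we want.

This element is $\sigma_\lambda(P)$ for some $P\in I$, and then
$\ord P_j<\ord P_0+\lambda j$ for all $j\geq1$. The orders of the $P_j$ are
bounded, so these inequalities survive a small decrease of $\lambda$. This
contradicts the minimality of $\lambda$.
\end{proof}

We turn to the Cauchy problem, and take $e$ as the origin. Part (b) of the next
lemma is a Gevrey case of the Fuchsian Cauchy problem of Baouendi and Goulaouic
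\cite{BG}.

\begin{lemma}\label{lem:CK}
Let $P$ be as in (\ref{eq:P}) and $s\geq1$. Let $\cF$ and $\cF_Z$ be the spaces
of germs at $e$ of Gevrey series of order $s$ along $E$, and along $E\cap Z$
in $Z$.
\begin{enumerate}
\item[(a)] The map $f\mapsto(Pf,f|_Z,\ldots,\partial_1^{m-1}f|_Z)$ is a
bijection from $\cF$ onto $\cF\oplus\cF_Z^m$.
\item[(b)] For $\beta\in\CC\setminus\ZZ$, the operator
$P_\beta=x_1^{m+\beta}Px_1^{-\beta}\in A$ is bijective on $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=0$ in case (a) and $\nu=-\beta-m$ in case (b). Let $K_\nu$ act on
power series by $x_1^i\mapsto x_1^{i+1}/(i+1+\nu)$. Then $K_\nu^m$ maps $\cF$
bijectively onto $x_1^m\cF$, and
$$ x_1^{-\nu}Px_1^{\nu}K_\nu^m=1-R,\qquad
   R=\sum a_{k\gamma}K_\nu^{m-k}D^\gamma. $$
In both cases it suffices to show that $1-R$ is bijective on $\cF$. It is
bijective on formal series, since $R$ raises the order in $x_1$. Let
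$g\in\cF$ and $\psi=\sum_lR^lg$.

Write $|a|$ for the series whose coefficients are the moduli of those of $a$.
The map $\cB$ commutes with $K_\nu$ and $D$, and $\cB(af)$ is majorized by
$|a|\,|\cB f|$. There is a constant $\kappa$ with
$|i+1+\nu|^{-1}\leq\kappa/(i+1)$ for all $i\geq0$. Hence $\cB\psi$ is majorized
by $\partial_1^mF$, where $F$ is the formal solution with zero Cauchy data of
$$ \partial_1^mF=\sum\kappa^{m-k}|a_{k\gamma}|\,\partial_1^kD^\gamma F+|\cB g|. $$
By the classical Cauchy--Kowalevski theorem $F$ converges. So $\psi\in\cF$.
\end{proof}

\begin{proposition}\label{prop:CK}
Let $Z$ be logarithmically non-characteristic for $N$ at $e$.
\begin{enumerate}
\item[(a)] The function $x_1$ is injective on $N_e$, and the restriction map
$\Irr^s_E(N)_e\to\Irr^s_{E\cap Z}(N/x_1N)_e$ is an isomorphism.
\item[(b)] For $\beta\in\CC\setminus\ZZ$ we have
$\Irr^s_E(N[x_1^{-1}]x_1^\beta)_e=0$.
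\end{enumerate}
The same statements hold for $\Gr^s$.
\end{proposition}

\begin{proof}
We follow Kashiwara's reduction to single operators \cite{Ka}. Let $\cG$ and
$\cG_Z$ be the quotients of $\cF$ and $\cF_Z$ which define $\Irr^s$ or $\Gr^s$.
Lemma \ref{lem:CK} holds for them as well.

Let $\mathcal C$ be the class of finitely generated $A$-modules whose
characteristic variety for the order filtration misses the point $c$ with
$\xi^0=dx_1$. It is stable under submodules and finite direct sums, and it
contains the $A/AP$ with $P$ as in (\ref{eq:P}). Every element of a module in
$\mathcal C$ is annihilated by such a $P$. The $m$-fold commutator of $P$ with
$x_1$ is $m!$, so $x_1$ is injective on these modules.

By assumption $N_e=L[z^{-1}]$ for some $L\in\mathcal C$. Since $z$ is bijective
on $\cG$ and $\cG_Z$, and $A[z^{-1}]=\cD_e[z^{-1}]$, we may compute the
complexes in question over $A$ and its analogue $A_Z$ on $Z$. For any
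$L\in\mathcal C$ let $T(L)$ be, in case (a), the cone of
$$ R{\rm Hom}_A(L,\cG)\longrightarrow R{\rm Hom}_{A_Z}(L/x_1L,\cG_Z), $$
and, in case (b), the complex $R{\rm Hom}_A(L[x_1^{-1}]x_1^\beta,\cG)$. We show
that $T(L)=0$.

First let $L=A/AP$. Then $L/x_1L$ is free over $A_Z$ with basis
$1,\partial_1,\ldots,\partial_1^{m-1}$, and Lemma \ref{lem:CK}(a) settles case
(a). In case (b), note that $P_\beta=b(x_1\partial_1)+x_1Q$, where
$b(k)=\prod_{i=0}^{m-1}(k-\beta-i)$ and $Q$ is a polynomial in $x_1\partial_1$
and $D$ with holomorphic coefficients. Right multiplication by $P_\beta$ on
$A/x_1A=\bigoplus_kA_Z\partial_1^k$ is triangular with diagonal entries
$b(k)\neq0$, so it is bijective. Hence $x_1$ is bijective on $A/AP_\beta$, and
$L[x_1^{-1}]x_1^\beta=A/AP_\beta$. Lemma \ref{lem:CK}(b) gives $T(L)=0$.

For arbitrary $L\in\mathcal C$ there is an exact sequence
$0\to L'\to\bigoplus A/AP^{(i)}\to L\to0$ in $\mathcal C$, with each $P^{(i)}$
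of the form (\ref{eq:P}). It gives $H^kT(L)\simeq H^{k-1}T(L')$. These groups
vanish on all of $\mathcal C$ for $k<-1$, and so by induction for every $k$.
\end{proof}

\section{Positivity and comparison of slopes}\label{sec:main}

We need a topological lemma. Its first part is the familiar use of Artin's
vanishing theorem for a local system with non-trivial local monodromies, as in
Esnault and Viehweg \cite{EV}. Let $K$ be a perverse sheaf on $Y\times\PP^r$,
with a fixed Whitney stratification. We say that hyperplanes $H_i\subset\PP^r$
are {\it transverse to $K$} if they are in general position and all
intersections of the $Y\times H_i$ are transverse to all the strata. General
hyperplanes have this property by Sard's theorem. Let $U$ be their complement
in $\PP^r$ and $j:Y\times U\to Y\times\PP^r$ the inclusion.

\begin{lemma}\label{lem:topology}
Suppose that the $H_i$ are transverse to $K$, and that there are at least two
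of them.
\begin{enumerate}
\item[(a)] Let $\cL$ be a local system of rank one on $Y\times U$ with
non-trivial monodromy around each $H_i$. Then $R\pi_*(K\otimes j_!\cL)$ is
perverse on $Y$.
\item[(b)] If $Y$ is a point, $K\neq0$ and there are $r+2$ hyperplanes, then
$\chi_c(U,K)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $j_!\cL=Rj_*\cL$. By transversality the microsupports of this sheaf
and of $K$ meet only in the zero section. So
$K\otimes j_!\cL\simeq Rj_*(j^{-1}K\otimes\cL)$ by \cite[Prop.~5.4.14]{KS}.
The constructible complex in (a) is thus both $R(\pi j)_!$ and $R(\pi j)_*$ of
the perverse sheaf $j^{-1}K\otimes\cL$. As $U$ is affine, the first description
puts it in perverse degrees $\geq0$ and the second in perverse degrees $\leq0$
\cite[Prop.~10.3.17]{KS}.

(b) We use induction on $r$. If the support of $K$ is finite, it lies in $U$
and the claim is clear. Otherwise $r\geq1$. Let $H$ be one of the hyperplanes
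and $U'$ the complement of the other $r+1$. By transversality $K'=K|_H[-1]$ is
a non-zero perverse sheaf, and
$$ \chi_c(U,K)=\chi_c(U',K)+\chi_c(U'\cap H,K'). $$
The last term is positive by induction. Since $r+1\geq2$, there is a local
system $\cL$ on $U'$ as in (a). Hence
$\chi_c(U',K)=\chi_c(U',K\otimes\cL)\geq0$.
\end{proof}

We will apply (b) to fibres of $\pi$. By (\ref{eq:support}), $S^s_Y(M)$ is an
analytic set. Over its regular part, Sard's theorem shows that almost every
fibre of $\pi$ is transverse to the strata of $\supp\cP^s$. For such a point
$q$, the complex $\cP^s_q=\cP^s|_{\{q\}\times\PP^{d-1}}$ is a shift of a
non-zero perverse sheaf. For each rational $s$ we fix a countable dense subset
$T_s\subset S^s_Y(M)$ of these points.

\begin{theorem}\label{thm:main}
Let $M$ be a holonomic $\cD_X$-module, let
$\alpha_0,\ldots,\alpha_d\in\CC\setminus\ZZ$ have sum $0$, and let
$\ell_0,\ldots,\ell_d$ be general linear forms in $t$.
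\begin{enumerate}
\item[(a)] The complexes $\Irr^s_Y(M^\alpha)[n-1]$, $s\geq1$, are perverse
sheaves on $Y$, and the natural maps between them are monomorphisms. Locally on
$Y$ this family has finitely many jumps, and its graded pieces are the
$\Gr^s_Y(M^\alpha)[n-1]$.
\item[(b)] For every $s>1$ we have $\supp\Gr^s_Y(M^\alpha)=S^s_Y(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H_i\subset\PP^{d-1}$ be the hyperplane $\ell_i=0$ and let $Z_i\subset\tX$
be the strict transform of $\{\ell_i=0\}$. Let $N_i$ be the twist of $\tM$ by
$\ell_0^{\alpha_0}\cdots\ell_{i-1}^{\alpha_{i-1}}$, localized along
$\ell_0\cdots\ell_{i-1}=0$. We choose the $\ell_i$ successively so that:
\begin{enumerate}
\item $Z_i$ is logarithmically non-characteristic for $N_i$ at every point of
$Z_i\cap E$;
\item the $H_i$ are transverse to a Whitney stratification of $E$ adapted to
the perverse sheaf of Theorem \ref{thm:LM} for $\tM$, and hence to all its
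subquotients;
\item the $H_i$ are transverse to $\cP^s_q$ for all $s$ and all $q\in T_s$.
\end{enumerate}
By Proposition \ref{prop:generic}, each choice only has to be transverse to
countably many submanifolds. So general forms satisfy these conditions.

Put $N=\widetilde{M^\alpha}$. Since $\sum\alpha_i=0$, the multivalued function
$\prod\ell_i^{\alpha_i}$ is holomorphic and invertible near $Y\times U\subset E$.
Its branches span a local system $\cL$, and on $Y\times U$ we have
$\Irr^s_E(N)=\Irr^s_E(\tM)\otimes\cL$.

Let $e$ be any other point of $E$, and let $i$ be the largest index with
$e\in Z_i$. Near $e$ we may write $\ell_i=zx_1$, and $\ell_k$ is $z$ times a
unit for $k>i$. Hence $N\simeq(N_iz^\rho)[x_1^{-1}]x_1^{\alpha_i}$ for some
$\rho\in\CC$. The twist by $z^\rho$ replaces $\theta$ by $\theta-\rho$, so it
preserves the form (\ref{eq:P}). By condition 1 and Proposition
\ref{prop:CK}(b), we get $\Irr^s_E(N)_e=0$. The same arguments apply to
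$\Gr^s$. With Proposition \ref{prop:direct} we obtain
\begin{equation}\label{eq:formula}
\begin{aligned}
 \Irr^s_Y(M^\alpha)&\simeq R\pi_*\bigl(\Irr^s_E(\tM)\otimes j_!\cL\bigr),\\
 \Gr^s_Y(M^\alpha)&\simeq R\pi_*\bigl(\cP^s\otimes j_!\cL\bigr),
\end{aligned}
\end{equation}
compatibly with the change of $s$.

By condition 2 and Lemma \ref{lem:topology}(a), the functor
$R\pi_*(\,\cdot\otimes j_!\cL)$ sends the members of the family in Theorem
\ref{thm:LM}, and the quotients between them, to perverse sheaves. It therefore
preserves the short exact sequences which they form. That family has finitely
many jumps near a compact subset of $E$, and $\pi$ is proper. This proves (a).

By (\ref{eq:support}) and (\ref{eq:formula}), the support of
$\Gr^s_Y(M^\alpha)$ lies in $S^s_Y(M)$. At $q\in T_s$ the stalk is
$R\Gamma_c(U,\cP^s_q\otimes\cL)$. Its Euler characteristic is
$\chi_c(U,\cP^s_q)$, which is non-zero by condition 3 and Lemma
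\ref{lem:topology}(b). Since $T_s$ is dense in $S^s_Y(M)$, we get (b).
\end{proof}

We may thus define the {\it analytic slopes} of $M$ along $Y$ at $p$ as the
numbers $s$ with $p\in\supp\Gr^s_Y(M^\alpha)$. The perverse sheaves depend on
the coordinates, on $\alpha$ and on the $\ell_i$. The analytic slopes do not,
since they are the algebraic ones.

\section{Linear sections and examples}\label{sec:sections}

Let $\CC^d=\Lambda_d\supset\Lambda_{d-1}\supset\cdots\supset\Lambda_1$ be
linear subspaces with $\dim\Lambda_k=k$. We denote by $M_k$ the derived
restriction of $M$ to $X_k=\{t\in\Lambda_k\}$. In $X_k$ the submanifold $Y$ has
codimension $k$.

\begin{theorem}\label{thm:flag}
For a general flag and every $s>1$ we have
$$ S^s_Y(M)=\bigcup_{k=1}^d\supp\Gr^s_Y(M_k). $$
\end{theorem}

\begin{proof}
The blow-up of $X_k$ along $Y$ is the strict transform $\tX_k\subset\tX$, and
its exceptional divisor is $E_k=Y\times\PP(\Lambda_k)$. The complex $\tM_{k-1}$
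is the derived restriction of $\tM_k$ to $\tX_{k-1}$. Apply Propositions
\ref{prop:generic} and \ref{prop:CK}(a) for $k=d,d-1,\ldots,2$. For a general
flag, each $\tM_k$ is a holonomic module near $E_k$, and
$\Gr^s_{E_k}(\tM_k)\simeq\cP^s|_{E_k}$. By Proposition \ref{prop:direct},
\begin{equation}\label{eq:section}
 \Gr^s_Y(M_k)\simeq R\pi_*(\cP^s|_{E_k}).
\end{equation}
So the union lies in $S^s_Y(M)$.

Conversely, let $q\in T_s$ and $k=d-\dim\supp\cP^s_q$. A general
$\PP(\Lambda_k)$ meets $\supp\cP^s_q$ in a non-empty finite set, at whose points
the stalks are non-zero. Hence $\Gr^s_Y(M_k)_q\neq0$. There are countably many
pairs $(s,q)$, so a general flag works for all of them. We conclude by the
density of $T_s$.
\end{proof}

When $Y$ is a point, the slopes are detected by one integer for each $s$, as
they are for ordinary differential equations.

\begin{corollary}\label{cor:index}
Let $Y$ be a point, and let $\chi_k(s)$ be the Euler characteristic of
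$\Gr^s_Y(M_k)$ for a general flag. Under the assumptions of Theorem
\ref{thm:main}, $\Gr^s_Y(M^\alpha)$ has cohomology only in degree $d-1$, of
dimension
$$ \sum_{k=1}^d(-1)^{k-1}\binom{d+1}{k+1}\chi_k(s). $$
This sum is non-negative, and it is positive if and only if $s$ is an algebraic
slope of $M$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and (\ref{eq:formula}), the dimension is
$(-1)^{d-1}\chi_c(U,\cP^s)$. By (\ref{eq:section}), $\chi_k(s)$ is the Euler
characteristic of $\cP^s$ on a general projective subspace of dimension $k-1$.
The intersections of $d-k$ of the $H_i$ are $\binom{d+1}{k+1}$ such subspaces,
and inclusion--exclusion gives the formula.
\end{proof}

\begin{example}\label{ex:main}
Let $Y$ be the origin of $\CC^d$, $d\geq2$, and write
$\partial_i=\partial_{t_i}$. For $1\leq k\leq d-1$ let $M$ be the quotient of
$\cD_X$ by the left ideal generated by
$$ t_1^2\partial_1+1,\qquad t_2\partial_2-\tfrac12,\qquad
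   t_i\ \ (3\leq i\leq k+1),\qquad \partial_i\ \ (k+2\leq i\leq d). $$
It is an external product of modules in one variable. The variety $\Ch^2_Y(M)$
is a product of curves, the first of which is $t_1^2\tau_1+1=0$. So $2$ is an
algebraic slope.

The complexes $\Irr^s_Y(M)$ and $\Gr^s_Y(M)$ are Koszul complexes of these $d$
commuting operators. The operator $t_2\partial_2-\frac12$ is bijective on every
$\cO_{X|Y}(s)$. Therefore $\Irr^s_Y(M)=\Gr^s_Y(M)=0$ for all $s$. The slope is
seen neither by the Gevrey solutions of $M$ nor by any higher cohomology group.

For a general flag and $i>k$, the functions $t_1,\ldots,t_{k+1}$ are part of a
linear coordinate system of $\Lambda_i$. So $M_i$ has the same form as $M$, and
$\Gr^2_Y(M_i)=0$. For $i<k$, the complex $M_i$ is supported at the origin, and
$\Gr^2_Y(M_i)=0$ by Proposition \ref{prop:direct}. By Theorem \ref{thm:flag},
the slope is seen by $M_k$ and by no other member of the flag. The module
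defined by $t_1^2\partial_1+1,t_2,\ldots,t_d$ has the same property with $k=d$.
\end{example}

\begin{example}
Take $d=2$ and $k=1$ in the previous example, so that $M$ is the system of the
function $e^{1/t_1}t_2^{1/2}$. On a general line it restricts to an equation of
rank one with irregularity $1$. Thus $\chi_1(2)=1$ and $\chi_2(2)=0$. By
Corollary \ref{cor:index}, the twist by three general linear forms gives
$\dim H^1\Gr^2_Y(M^\alpha)=3$.
\end{example}

\end{document}
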